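\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\large\bf A NO-GO THEOREM FOR NONPERTURBATIVE\\
$d=2$ BOSONIC STRING THEORY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf ABSTRACT:} Polchinski showed that the standard matrix model
completions of the $d=2$ bosonic string violate causality, and asked
whether some other completion is causal. We prove that none is, provided
the commuting $W_\infty$ symmetries act on the asymptotic tachyon as they
do in perturbation theory. The result is exact in the string coupling,
assumes no matrix model dynamics, and allows information and charge to be
lost to other degrees of freedom. The causality conditions of even order
can be met on their own. The first two of them force the mean response to
be that of a wall at the top of the potential.
\end{quote}

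The bosonic string in two spacetime dimensions has an S-matrix that is
known to all orders from the $d=1$ matrix model. It is therefore a good
place to ask what is needed to complete a string perturbation series to a
quantum theory. Unitarity asks for little. Moore, Plesser and Ramgoolam
found that any fermion reflection phase with the right asymptotic
expansion gives a unitary S-matrix~\cite{MPR}.

Causality asks for more. The earliest part of the outgoing wave is
produced at weak coupling, before the incoming pulse reaches the Liouville
wall~\cite{NP}, and so must agree with perturbation theory however large
the pulse is. Polchinski showed that classical pulses violate this
requirement in two classes of matrix model~\cite{P}. In type~I the far
side of the barrier is closed off, and in type~II it is read as a second
asymptotic region. He left open whether any consistent completion exists,
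and expected that one would come from a more elaborate map between matrix
model states and string states.

Later work examined other boundary conditions~\cite{OL}, built the tachyon
from both sides of the barrier~\cite{DMW}, and questioned the causality
requirement itself~\cite{Yoneya,Dhar}. The symmetrically filled model was
identified with a different theory, the type~0B string~\cite{0B}. For the
bosonic string, D-instanton calculations now favor a completion in which
fermions escape through the unmodified barrier and closed string
scattering is not unitary~\cite{BRY,Sen,CWYZ}. Each of these proposals is
a particular free-fermion model. To our knowledge the general question has
remained open.

We will answer it in the negative. We allow any quantum evolution, unitary
or not, that respects the commuting $W_\infty$ symmetries of the tachyon
and admits no signals from the distant future. Every such evolution gives
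the wrong $2\to1$ bulk scattering for some pulse, at every value of the
coupling. No change of the map to the matrix model can help, and neither
can remnants or a hidden second region. We also determine which of the
higher causality conditions can be satisfied.

We first recall the kinematics. A fermion of energy
$-\epsilon=\frac12(p^2-x^2)$ has the constants of motion
\begin{equation}
a=(-x-p)e^{-t},\qquad b=\tfrac12(-x+p)e^{t},\qquad ab=\epsilon .
\end{equation}
The sea fills $\epsilon>\mu$ on the left of the barrier, whose top is at
$\epsilon=0$. A fermion arriving from the left has $b>0$, and we label it
by the time $\tau=\ln b$. One leaving to the left has $a>0$, and we label
it by $\tau=-\ln a$. In both cases the phase space measure is
$d\tau\,d\epsilon$, and
\begin{equation}
a=\epsilon\,e^{-\tau}\quad\mbox{(incoming)},\qquad
a=e^{-\tau}\quad\mbox{(outgoing)}. \label{inout}
\end{equation}
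Let $\delta\rho$ be the phase space density minus that of the sea. The
$W_\infty$ charges and the fermion flux are
\begin{equation}
v_{mn}=\int\frac{d\tau\,d\epsilon}{2\pi}\,\delta\rho\;a^mb^n,\qquad
\sigma(\tau)=\int\frac{d\epsilon}{2\pi}\,\delta\rho .
\end{equation}
These $v_{mn}$ are $2^{-n}$ times those of ref.~\cite{P}. Subscripts $+$
and $-$ will mean incoming and outgoing.

The outgoing collective field obeys
$\partial_\tau\overline{\cal S}_-=\sqrt\pi\,\sigma_-$, and the string
tachyon is obtained from it by the leg-pole factor
$\Gamma(-\partial_\tau)/\Gamma(\partial_\tau)$. The Mellin transform
$\int_0^\infty dz\,z^{-s-1}J_0(2\sqrt z)=\Gamma(-s)/\Gamma(1+s)$ puts this
relation in the form~\cite{NP,DMW}
\begin{equation}
{\cal S}_-(\tau)=\int d\tau'\,J_0\bigl(2e^{(\tau-\tau')/2}\bigr)\,
\sigma_-(\tau'), \label{leg}
\end{equation}
where we have dropped a factor $\sqrt\pi$ and a constant shift of $\tau$.
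If the moments of $\sigma_-$ converge, then at early times
\begin{equation}
{\cal S}_-(\tau)\sim\sum_{m\ge0}\frac{(-e^{\tau})^m}{(m!)^2}\,v_{m0},
\label{early}
\end{equation}
with the charges evaluated on the outgoing wave. Polchinski's condition is
that these coefficients equal the charges of the incoming wave. The term
$m=1$ contains $2\to1$ bulk scattering, and the term $m=2$ contains
gravitational scattering.

The leg-pole factor is a phase at real frequencies, so it can be inverted.
From now on we regard $\sigma_\pm$, and the fermions obtained from them by
bosonization, as \emph{defined} by the asymptotic string field. They are
convenient variables for a free massless scalar. Nothing is assumed about
their relation to the eigenvalues of a matrix.

The obstruction can be seen classically. Any distribution with
$0\le\rho\le1$ has $(\mu-\epsilon)\delta\rho\ge0$. For a real polynomial
$\Pi$, the quantity
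\begin{equation}
Q_\Pi=\int\frac{d\tau\,d\epsilon}{2\pi}\,\delta\rho\;
a\,(\mu-\epsilon)\,\Pi(\epsilon)^2
\end{equation}
is a finite combination of the charges $v_{n+1,n}$. By (\ref{inout}) it is
nonnegative on every outgoing distribution. On an incoming pulse with
Fermi surface $\epsilon_+(\tau)$, however,
\begin{equation}
Q_1=\mu v_{10}-v_{21}=\frac1{12\pi}\int d\tau\,e^{-\tau}
(\mu-\epsilon_+)^2(\mu+2\epsilon_+),
\end{equation}
which is negative for a sufficiently high pulse. No outgoing state has
these two charges.

The other $Q_\Pi$ locate the threshold exactly. Let $\epsilon_+-\mu$ be
continuous with compact support, and suppose $\min\epsilon_+<0$. The
function $\int d\tau\,e^{-\tau}\delta\rho$ of $\epsilon$ is bounded, has
compact support, and is positive on the interval $(\min\epsilon_+,0)$. If
$\Pi$ approximates a bump in that interval, uniformly on the support, then
$Q_\Pi<0$. If instead $\epsilon_+\ge0$ everywhere, free fermion motion
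returns all the charges. Thus an outgoing state with the incoming charges
exists if and only if the pulse does not rise above the barrier.

This argument leaves two ways out. Part of $v_{21}$ might be carried by
something other than outgoing tachyons. Also, the outgoing $Q_1$ is a
weighted integral of the energy density, which need not be positive in a
quantum theory. The exact argument that follows closes both.

The incoming tachyon Fock space $\cal F$ is the neutral sector of the Fock
space of a chiral fermion $\psi$~\cite{MPR}. One-particle wave functions
belong to $L^2(\mathbb R,d\tau)$, with $\epsilon=-i\partial_\tau$. We
write $\psi^\dagger(f)=\int f\psi^\dagger$ and $\psi(g)=\int\bar g\psi$.
The one-body density matrix $\gamma$ of a state is defined by
$\langle g|\gamma|f\rangle=\langle\psi^\dagger(f)\psi(g)\rangle$. In the
vacuum $\Omega$ it is the projector $P$ onto $\epsilon>\mu$, and we put
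$\delta\gamma_+=\gamma-P$. The incoming charges have expectation values
\begin{equation}
\langle v_{m0}\rangle={\rm Tr}\,(A^m\delta\gamma_+),\qquad
A=e^{-\tau/2}\,\epsilon\,e^{-\tau/2}. \label{charge}
\end{equation}
If $f(\tau)=b^{1/2}\varphi(b)$ with $b=e^\tau$, then $A$ acts on
$\varphi\in L^2(\mathbb R_+,db)$ as $-i\partial_b$. In bosonic terms
$v_{10}=\int d\tau\,e^{-\tau}(\mu\sigma_+-\pi:\!\sigma_+^2\!:)$. The two
terms are the $1\to1$ and $2\to1$ bulk amplitudes of ref.~\cite{P}.

By a \emph{completion} we mean a unital, completely positive map $\Phi$
from the $C^*$-algebra generated by the outgoing bilinears to the bounded
operators on $\cal F$. This is the general form of quantum evolution in
the Heisenberg picture. It includes a unitary S-matrix, and it includes
any larger unitary theory whose extra degrees of freedom start in a fixed
state and go unobserved. The outgoing state need not be pure or neutral,
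and it need not lie in Fock space. Define
\begin{equation}
X(f,g)=\Phi\bigl(\psi_-^\dagger(f)\psi_-(g)\bigr),\qquad
\|X(f,g)\|\le\|f\|\,\|g\| .
\end{equation}
The expectation values of $X$ give the outgoing one-body density matrix.
Let $\delta\gamma_-$ be this matrix minus its value when the incoming
state is $\Omega$. The mean signal ${\cal S}_-$ is then given by
(\ref{leg}) with $\sigma_-(\tau)=\delta\gamma_-(\tau,\tau)$.

Causality should be tested on localized states. Let $V$ be a
finite-dimensional subspace of $C_c^\infty$, the smooth functions of
compact support in $\tau$. Let $w$ be a unitary operator on $V$, extended
by the identity on $V^\perp$. A \emph{pulse} is the state obtained by
applying the second quantization of $w$ to $\Omega$. It contains finitely
many particles and holes, it coincides with the vacuum outside a bounded
interval of $\tau$, and it has
\begin{equation}
\delta\gamma_+=\Delta(w)\equiv wPw^\dagger-P .
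\end{equation}
This is a finite sum of terms $|k\rangle\langle l|$ with $k,l$ smooth and
at least one of them in $C_c^\infty$. The trace (\ref{charge}) is
therefore an integral over a bounded interval.

We consider three conditions on a completion.

\medskip\noindent
(S) \emph{Symmetry.} Let $u=e^{i\theta(\epsilon)}$ with $\theta$ a real
polynomial, and let $U_u$ be its second quantization. Then
$U_uX(f,g)U_u^\dagger=X(uf,ug)$.

\medskip\noindent
(C) \emph{No signals from the distant future.} Let
$Z_T=\psi^\dagger(k_T)\psi(l_T)$, where $k$ and $l$ are normalized
particle and hole wave functions and the subscript denotes a delay by $T$.
Then for every $\xi\in\cal F$,
\[
\lim_{T\to+\infty}\langle Z_T\xi|X(f,g)|Z_T\xi\rangle
=\langle\xi|X(f,g)|\xi\rangle .
\]

\noindent
(B$_m$) \emph{Bulk scattering at order $m\ge1$.} For every pulse there are
constants $c_0,\dots,c_m$ such that, as $\tau\to-\infty$,
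\[
{\cal S}_-(\tau)=\sum_{n=0}^m\frac{(-e^\tau)^n}{(n!)^2}\,c_n
+o(e^{m\tau}),\qquad c_m={\rm Tr}\,(A^m\delta\gamma_+).
\]

Condition (S) is the Ward identity of the commuting charges $v_{nn}$.
These are among the unbroken string symmetries~\cite{WZ} that
ref.~\cite{P} requires to hold exactly. The outgoing tachyons need not
carry all of the charge. It is enough that the total is conserved, that it
is asymptotically a tachyon part plus a remainder, and that the remaining
degrees of freedom start in an invariant state. Condition (B$_m$) is
Polchinski's condition for the mean field. It does not fix the lower
coefficients, and it does not assume that any outgoing moment converges.

In the models of types I and II, and in the state proposed in
ref.~\cite{BRY}, $X(f,g)$ equals
$\psi^\dagger(R^\dagger f)\psi(R^\dagger g)$ plus a $c$-number, where
$R(\epsilon)$ is the reflection amplitude. All of these satisfy (S) and
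(C). The amplitudes for the unmodified barrier and for a Neumann or
Dirichlet wall at $x=0$ are, up to constant phases,
\begin{equation}
R_0=\frac{e^{\pi\epsilon/2}\,\Gamma(\frac12+i\epsilon)}{\sqrt{2\pi}},
\qquad R_N=(1+ie^{-\pi\epsilon})R_0,\qquad
R_D=(1-ie^{-\pi\epsilon})R_0 . \label{R}
\end{equation}
Our results hold for every $\mu$.

\begin{quote}
{\bf Theorem 1.} \emph{If $m$ is odd, no completion satisfies} (S), (C)
\emph{and} (B$_m$). \emph{In particular this holds for $m=1$.}

{\bf Theorem 2.} \emph{If a completion satisfies} (S), (C), (B$_2$)
\emph{and} (B$_4$), \emph{there is a constant $0\le\lambda\le1$ such that,
for every pulse,}
\[
\delta\gamma_-=\lambda\,R_N\,\delta\gamma_+R_N^\dagger
+(1-\lambda)\,R_D\,\delta\gamma_+R_D^\dagger .
\]
\emph{Conversely, the two wall models and their statistical mixtures
satisfy} (B$_m$) \emph{for all even $m$.}
\end{quote}

Most of the work is to show that (S) and (C) imply
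\begin{equation}
\delta\gamma_-=\sum_\alpha r_\alpha\,\delta\gamma_+\,r_\alpha^\dagger,
\qquad \sum_\alpha|r_\alpha(\epsilon)|^2\le1, \label{kraus}
\end{equation}
for countably many measurable functions $r_\alpha(\epsilon)$ that do not
depend on the pulse. In particular $\delta\gamma_-$ is of trace class, so
$\sigma_-$ is integrable and (\ref{leg}) is well defined. The derivation
has three steps, during which we write wave functions as functions of
$\epsilon$. Every real measurable function is an almost everywhere limit
of polynomials, so by continuity (S) holds for every measurable phase
$u(\epsilon)$.

The first step is to show that $X(f,g)$ ignores fermions at other
energies. Let $f$ and $g$ vanish outside a finite union $G$ of bounded
intervals. A configuration $C$ is a finite set of particle and hole
energies outside $G$. Its charge $q(C)$ is the number of particles minus
the number of holes. A vector in $\cal F$ is a square-integrable function
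of $C$ with values in the charge $-q(C)$ sector of ${\cal F}_G$, the Fock
space of the modes in $G$.

If $u=1$ on $G$, then $U_u$ is multiplication by a function of $C$.
Countably many such functions separate the configurations, since they can
count the excitations in rational intervals. By (S), $X=X(f,g)$ commutes
with all of them. It is therefore diagonal in $C$, and acts at each $C$ as
an operator $X(C)$ on the corresponding sector of ${\cal F}_G$.

Now apply (C) to a product $\xi=\chi\otimes\eta$, with
$\chi\in{\cal F}_G$. Take $k$ and $l$ to be supported outside $G$ and away
from the energies present in $\eta$. At each configuration the delay
contributes only a phase, so the limit is trivial and (C) reads
\begin{equation}
\int dC\,d\epsilon\,d\epsilon'\,|\eta(C)\,k(\epsilon)\,l(\epsilon')|^2\,
\langle\chi|X(C\cup\{\epsilon,\epsilon'\})-X(C)|\chi\rangle=0 .
\end{equation}
The wave functions are otherwise arbitrary. Hence, almost everywhere,
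adding a particle-hole pair leaves $X(C)$ unchanged. By adding one pair
and removing another we can also move any single particle or hole. So
$X(C)$ depends only on $q(C)$. In other words, $X(f,g)$ is a
charge-preserving operator on ${\cal F}_G$, times the identity on the
other modes.

The second step is to show that $X$ is bilinear in the incoming fermion.
Let $I$ and $I'$ be disjoint bounded intervals, each lying on one side of
$\mu$. Take $f,k$ supported in $I$ and $g,l$ supported in $I'$. Constant
phases on these intervals show that $X(f,g)$ raises the charge in $I$ by
one and lowers the charge in $I'$ by one. Its lowest matrix element is
thus the one in which it creates a particle $k$ or removes a hole $k$ in
$I$, and removes a particle $l$ or creates a hole $l$ in $I'$, with no
other excitation in $I\cup I'$. Call this matrix element $\beta$. We fix
its sign so that the same matrix element of $\psi^\dagger(f)\psi(g)$ is
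$\langle k|f\rangle\langle g|l\rangle$.

The form $\beta$ is bounded by the product of the four norms. By (S) it is
unchanged when $f$ and $k$ are multiplied by a common phase $u(\epsilon)$.
An operator that commutes with all phases is a multiplication operator, so
$\beta$ depends on $f$ and $k$ only through $f\bar k$, and linearly. In
the same way it depends on $g$ and $l$ only through $\bar gl$. It is
therefore a bilinear form of norm at most one on $L^1(I)\times L^1(I')$.
Every such form has a bounded kernel:
\begin{equation}
\beta=\int d\epsilon\,d\epsilon'\,M(\epsilon,\epsilon')\,
(f\bar k)(\epsilon)\,(\bar gl)(\epsilon'),\qquad |M|\le1 .
\end{equation}
The kernels agree under restriction to subintervals, so they define one
function $M$ almost everywhere on the plane. We claim that
\begin{equation}
X(f,g)=\langle\Omega|X(f,g)|\Omega\rangle+
\int d\epsilon\,d\epsilon'\,M(\epsilon,\epsilon')f(\epsilon)
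\bar g(\epsilon'):\!\psi^\dagger(\epsilon)\psi(\epsilon')\!: \label{bil}
\end{equation}
between any two states with a bounded number of excitations.

The kernel in (\ref{bil}) has Hilbert--Schmidt norm at most $\|f\|\|g\|$.
On such states both sides are therefore bounded by a constant times
$\|f\|\|g\|$. By continuity we may take $f$, $g$ and the wave functions of
the two states to be bounded and of compact support. Divide the energy
axis into intervals of length $\delta$, with $\mu$ as an endpoint, and
write $f=\sum f_I$ and $g=\sum g_{I'}$. Let $D_{II'}$ be the difference of
the two sides of (\ref{bil}) for the pair $(f_I,g_{I'})$. It has norm
$O(\delta)$, and by the first step it acts only on the modes in
$I\cup I'$. The component of either state with $n$ excitations in
$I\cup I'$ has norm $O(\delta^{n/2})$.

If $I\ne I'$, the number of excitations in each interval changes by one,
and the lowest matrix element of $D_{II'}$ vanishes by the definition of
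$M$. A nonzero term then needs at least four excitations in $I\cup I'$,
counting the bra and the ket together. Each of the $O(\delta^{-2})$ pairs
thus contributes $O(\delta^3)$. If $I=I'$, the number of excitations in
$I$ is preserved, and $D_{II}$ vanishes when that number is zero. Each of
the $O(\delta^{-1})$ intervals thus contributes $O(\delta^2)$. The total
is $O(\delta)$, and letting $\delta\to0$ proves (\ref{bil}).

The third step is to show that $M$ is a positive kernel. Take a normalized
$k\in C_c^\infty$, and $N$ translates $k_j=u_jk$ with disjoint supports in
$\tau$, where $u_j=e^{-i\epsilon T_j}$. Choose orthonormal particle wave
functions $s_1,\dots,s_{N-1}$ orthogonal to all the $k_j$, and form
\begin{equation}
\psi(k_1)\cdots\psi(k_N)\,
\psi^\dagger(s_1)\cdots\psi^\dagger(s_{N-1})\,\Omega .
\end{equation}
The squared norm of this vector is $\det\langle k_i|P|k_j\rangle$. It is
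nonzero, because a nonzero combination of the $k_j$ is entire in
$\epsilon$ and cannot vanish on a half-line. Let $\zeta$ be the normalized
vector. Since $\psi(k_j)\zeta=0$, the neutral states
$\xi_j=\psi^\dagger(k_j)\zeta$ are orthonormal, and
\begin{equation}
\langle\xi_i|\psi^\dagger(\epsilon)\psi(\epsilon')|\xi_j\rangle
=\bar k_i(\epsilon)\,k_j(\epsilon'),\qquad i\ne j .
\end{equation}
For any $f\in L^2$, put $f_j=u_jf$ and $h=f\bar k$. By (\ref{bil}), every
off-diagonal element $\langle\xi_i|X(f_i,f_j)|\xi_j\rangle$ equals
\begin{equation}
{\cal M}(h)=\int d\epsilon\,d\epsilon'\,M(\epsilon,\epsilon')\,
h(\epsilon)\,\bar h(\epsilon') .
\end{equation}
The diagonal elements lie between $0$ and $\|f\|^2$. The operator matrix
$\psi_-^\dagger(f_i)\psi_-(f_j)$ is positive, and by complete positivity
so is $X(f_i,f_j)$. It follows that ${\cal M}(h)$ is real and that
\begin{equation}
0\le\sum_{i,j}\langle\xi_i|X(f_i,f_j)|\xi_j\rangle
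\le N(N-1)\,{\cal M}(h)+N\|f\|^2 .
\end{equation}
Letting $N\to\infty$ gives ${\cal M}(h)\ge0$.

Since $k(\epsilon)\ne0$ almost everywhere, these $h$ are dense in $L^1$,
and so $0\le{\cal M}(h)\le\|h\|_1^2$ on all of $L^1$. The form $\cal M$
therefore defines a separable Hilbert space. The components of $h$ in an
orthonormal basis of that space are bounded functionals on $L^1$, which we
write as $\int\bar r_\alpha h$. The same bound, applied to a countable
dense set of unit vectors, gives $\sum|r_\alpha|^2\le1$ almost everywhere.
Thus $M(\epsilon,\epsilon')=\sum_\alpha\bar r_\alpha(\epsilon)
r_\alpha(\epsilon')$, and (\ref{bil}) becomes (\ref{kraus}).

Equation (\ref{kraus}) says that one additional incoming fermion can only
increase the outgoing flux. To compare this with (B$_m$) we must isolate
one fermion using neutral pulses. Let $P_V$ be the compression of $P$ to
$V$. The blocks of $P$ that connect $V$ with $V^\perp$ cancel in the
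combination
\begin{equation}
\Delta(w)+\Delta(-w)-\Delta(-1)=2\,(wP_Vw^\dagger-P_V), \label{span}
\end{equation}
where $-w$ and $-1$ are also extended by the identity on $V^\perp$. By
adding one function to $V$ if necessary, we can ensure that $P_V$ is not a
multiple of the identity. The real span of the operators (\ref{span}) is
then a nonzero space of traceless Hermitian operators on $V$, invariant
under conjugation. The adjoint representation is irreducible, so the span
contains all of them.

By (\ref{kraus}), condition (B$_m$) is linear in $\delta\gamma_+$. It
therefore holds for
\begin{equation}
\delta\gamma_+=|f\rangle\langle f|-|\tilde f\rangle\langle\tilde f|,
\qquad \tilde f(\tau)=f(\tau-1),\qquad f\in C_c^\infty .
\end{equation}
For this operator $c_m=(1-e^{-m})\langle f|A^m|f\rangle$. Define
\begin{equation}
F(\tau)=\sum_\alpha|(r_\alpha f)(\tau)|^2,\qquad
H(\tau)=\int d\tau'\,J_0\bigl(2e^{(\tau-\tau')/2}\bigr)F(\tau').
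\end{equation}
The function $F$ is nonnegative and integrable, and
${\cal S}_-(\tau)=H(\tau)-H(\tau-1)$. As $\tau\to-\infty$ we have
$H\to\int F$, so $c_0=0$. Summing ${\cal S}_-(\tau-j)$ over $j\ge0$ gives
\begin{equation}
H(\tau)=\int F+\sum_{n=1}^m\frac{(-e^\tau)^n}{(n!)^2}\,
\frac{c_n}{1-e^{-n}}+o(e^{m\tau}). \label{H}
\end{equation}

Because $F\ge0$, the coefficients in (\ref{H}) must be its moments. To see
this, average the alternating Taylor bounds on the cosine in
$J_0(y)=\pi^{-1}\int_0^\pi d\vartheta\,\cos(y\sin\vartheta)$. For $n\ge1$
and $z\ge0$ this gives
\begin{equation}
0\le E_n(z)\equiv(-1)^n\Bigl\{J_0(2\sqrt z)-\sum_{j<n}
\frac{(-z)^j}{(j!)^2}\Bigr\}\le\frac{z^n}{(n!)^2}, \label{rem}
\end{equation}
and $E_n(z)/z^n\to(n!)^{-2}$ as $z\to0$. Let $n\le m$, and suppose that
the moments $\int e^{-j\tau}F$ with $j<n$ are finite and equal the
corresponding coefficients. Then (\ref{H}) says that
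\begin{equation}
\lim_{\tau\to-\infty}(n!)^2e^{-n\tau}\int d\tau'\,
E_n(e^{\tau-\tau'})F(\tau')=\frac{c_n}{1-e^{-n}} .
\end{equation}
Fatou's lemma shows that the $n$th moment is finite, and dominated
convergence then shows that it equals the right side. At $n=m$ we obtain
\begin{equation}
\sum_\alpha\int d\tau\,e^{-m\tau}\,|(r_\alpha f)(\tau)|^2
=\langle f|A^m|f\rangle\qquad\mbox{for all }f\in C_c^\infty .
\label{key}
\end{equation}

The left side of (\ref{key}) is nonnegative. On the right side
$A=-i\partial_b$. Take $\varphi(b)=\varphi_0(b)e^{-i\kappa b}$, where
$\varphi_0$ is a normalized bump in $b>0$. Then
$\langle f|A^m|f\rangle=(-\kappa)^m+O(\kappa^{m-1})$, which is negative at
large $\kappa$ when $m$ is odd. This proves Theorem~1. The two sides
differ in sign, so a small correction to the bulk amplitude would not
remove the contradiction. The proof used only spaces $V$ of dimension at
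most three, and hence pulses with at most three particle-hole pairs.

The known models show why perturbation theory misses the problem. If the
$r_\alpha$ continue analytically, (\ref{key}) at $m=1$ requires
$\sum|r_\alpha(\epsilon-\frac i2)|^2=\epsilon$. For the three amplitudes
(\ref{R}) the left side is
\begin{equation}
\frac{\epsilon}{1-e^{-2\pi\epsilon}},\qquad
\epsilon\tanh\frac{\pi\epsilon}2,\qquad
\epsilon\coth\frac{\pi\epsilon}2 .
\end{equation}
Near the Fermi level at weak coupling, each agrees with $\epsilon$ up to
exponentially small terms. Above the barrier, each stays positive while
$\epsilon$ changes sign.

For even $m$ there is no conflict of sign, and (\ref{key}) instead
determines the $r_\alpha$. Write ${\bf r}f$ for the sequence
$(r_\alpha f)$, so that $\bf r$ is a contraction, and write $a$ for
multiplication by $e^{-\tau}$. The case $m=4$ gives
$\|a^2{\bf r}f\|=\|A^2f\|$. The case $m=2$ gives, after polarization,
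$\langle{\bf r}g|a^2{\bf r}f\rangle=\langle g|A^2f\rangle$. Setting
$g=A^2f$, which is again in $C_c^\infty$, we find
\begin{equation}
\|a^2{\bf r}f-{\bf r}A^2f\|^2=\|{\bf r}A^2f\|^2-\|A^2f\|^2\le0 .
\end{equation}
Both sides must vanish. For $f\ne0$, the function $A^2f$ is nonzero at
almost every $\epsilon$, so
\begin{equation}
\sum_\alpha|r_\alpha(\epsilon)|^2=1,\qquad
a^2r_\alpha f=r_\alpha A^2f . \label{inter}
\end{equation}

Each $r_\alpha$ is a convolution in $\tau$. As a map from
$L^2(\mathbb R_+,db)$ to $L^2(\mathbb R_+,da)$ it therefore has a
distributional kernel $K_\alpha(ab)$, and (\ref{inter}) says that
$K_\alpha''=-K_\alpha$. So $r_\alpha$ is a linear combination of the
cosine and sine transforms. Applying these transforms to
$b^{-1/2+i\epsilon}$ shows that their multipliers are $R_N$ and $R_D$, up
to constant phases. Thus $r_\alpha=y_\alpha R_N+z_\alpha R_D$ with
constant coefficients. Now $R_N$ and $R_D$ are phases, and their ratio
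sweeps out a half circle as $\epsilon$ varies. The first equation in
(\ref{inter}) then forces
\begin{equation}
\sum_\alpha y_\alpha\bar z_\alpha=0,\qquad
\sum_\alpha\bigl(|y_\alpha|^2+|z_\alpha|^2\bigr)=1 .
\end{equation}
Substituting in (\ref{kraus}) gives the formula in Theorem~2, with
$\lambda=\sum|y_\alpha|^2$.

For the converse, let $R$ be $R_N$ or $R_D$, and let $m$ be even.
Integration by parts gives $a^mRk=RA^mk$ for $k\in C_c^\infty$. Each term
in $\Delta(w)$ is of the form $|k\rangle\langle l|$ with
$k\in C_c^\infty$, or is the adjoint of such a term. By the Schwarz
inequality, the moments of $(Rk)\overline{(Rl)}$ converge absolutely
through order $m$. Since $R$ is unitary, the $m$th moment is
$\langle l|A^mk\rangle$. The bound (\ref{rem}) and dominated convergence
then give (B$_m$), which completes the proof of Theorem~2.

Together the two theorems show that, given (S) and (C), a set of
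Polchinski's conditions can be satisfied exactly when all of its members
have even order. Ref.~\cite{P} noted that the Dirichlet wall is the one
type~I model that conserves the gravitational mass. Theorem~2 shows that,
once $v_{40}$ is included, this wall and its Neumann partner account for
the mean response of every completion, including those that were not
assumed to be unitary.

The hypotheses are physical assumptions, and Theorem~1 does not say which
of them to abandon. One may give up the bulk scattering condition for
pulses that cross the barrier, as Dhar has advocated~\cite{Dhar}. The
completion of ref.~\cite{BRY} does so implicitly. Our result does not
conflict with the D-instanton amplitudes. It shows that restoring
unitarity by adding the escaped fermions as separate asymptotic states
will not restore (B$_1$). Yoneya's objection~\cite{Yoneya}, that power
tails of positive-frequency wave packets mask the bulk signal, does not
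apply to the formulation used here. We use inclusive expectation values in
localized states, and the wall models show explicitly that these can have
purely exponential early-time expansions.

Alternatively one may give up (S), by introducing a second propagating
field that the symmetries mix with the tachyon. This happens in
ref.~\cite{DMW} and in the type~0B string~\cite{0B}, and our theorems make
no claim about such theories. What is excluded is the possibility left
open in ref.~\cite{P}: a causal completion with the tachyon and the
symmetries of the perturbative bosonic string, differing from the known
models only at strong coupling.

\section*{Acknowledgements}

The causality conditions and the case for exact $W_\infty$ symmetry are
taken from refs.~\cite{NP,P}. The use of higher conserved charges together
with clustering to reduce scattering to one-particle data follows the idea
of refs.~\cite{CM}. The light-cone variables $a,b$ and the description of
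fermion scattering as a Fourier transform between them appear in
refs.~\cite{OL,AKK}.

\end{document}
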